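# Exact Asymptotic Limits for Quantum Metrology with Correlated Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under correlated noise, the optimal quantum Fisher information (QFI) per particle is approached from below by tensor-network optimization and from above by block bounds, with no guarantee that the two meet. We prove that they do when the correlations are carried by a finite-dimensional memory subject to full-rank noise and Heisenberg scaling is absent. For both parallel and adaptive protocols, the asymptotic QFI per particle exists and is given by a semidefinite program on $m$ particles, up to an explicit error $O(m^{-1/2})$. The universal bounds of Kurdziałek, Albarelli and Demkowicz-Dobrzański converge to it. In the parallel case, matrix product states whose bond dimension is independent of the particle number come arbitrarily close. For Gaussian dephasing of finite range we obtain the optimum exactly to second order in the correlations. For nearest-neighbour correlations, the spin-squeezing formula previously inferred to be optimal is strictly suboptimal at every nonzero correlation strength, by a factor that can be arbitrarily large.

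## I. Introduction

For uncorrelated noise, the asymptotic theory of single-parameter metrology is complete. Minimization over purifications bounds the QFI per particle by a semidefinite program (SDP) [1–3], and Zhou and Jiang proved that this bound is attained with noiseless ancillas [4].

For correlated noise, Chabuda, Dziarmaga, Osborne and Demkowicz-Dobrzański [5] optimized the QFI over matrix product states (MPS) and matrix product operators (MPO). Their approach was later extended to adaptive protocols [6]. It gives lower bounds, whose optimality rests on numerical convergence and on an analogy with uncorrelated noise [7].

The best general upper bounds are those of Kurdziałek, Albarelli and Demkowicz-Dobrzański [8]; see also [9]. They hand the memory of the environment to the experimenter after every $m$ particles. As those authors stress, the bounds are not guaranteed to be tight, and in their example of dephasing along the signal axis a gap remains at all block lengths reached. A subsequent comparison of protocols with bounds found spin squeezing practically optimal for positively correlated dephasing, and found better protocols numerically for negative correlations [10]. Sufficient conditions for Heisenberg scaling are also known [11]. To our knowledge, the attainability theorem of [4] has had no counterpart for correlated noise.

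In this Paper we supply one. The difficulty is that a single leaked bit can carry Fisher information proportional to the number of particles, so the ends of a block cannot simply be neglected. We cut the chain where the environment itself erases the memory, and average over the positions of the cuts.

In Sec. II we define the models and state the main result, which is proved in Sec. III. In Sec. IV we apply it to spatially and temporally correlated noise. Sec. V concludes.

## II. Optimal protocols for channels with memory

### A. General models

Dots denote derivatives with respect to the parameter $\varphi$ at a fixed operating point. Let $\Psi$ purify the output state $\rho$, with environment $E$. We call a vector $Y$ a *lift* if

$$\dot\rho=\mathrm{Tr}_E\big(|Y\rangle\langle\Psi|+|\Psi\rangle\langle Y|\big).$$

For any lift and any observable $O$, the Cauchy–Schwarz inequality gives the standard bounds on the QFI,

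$$\frac{(\mathrm{Tr}\,\dot\rho O)^2}{\mathrm{Tr}\,\rho O^2}\le F\le4\|Y\|^2. \tag{1}$$

We consider a chain of $N$ identical *steps* connected by an inaccessible memory $R$. In each step the memory first undergoes a $\varphi$-independent channel $\mathcal M$. A channel $\mathcal N_\varphi$, with differentiable Kraus operators, then acts on the memory and one probe. All dimensions are finite. The initial memory state is independent of $\varphi$, and the final one is discarded. We assume:

**(A)** The unnormalized Choi operator of $\mathcal M$ is at least $q\mathbb 1$, for some $0<q\le 1/2$.

**(B)** $\mathcal N_\varphi$ has an isometric dilation with $V^\dagger\dot V=0$. We write $F_0=4\|\dot V\|^2$.

Condition (A) holds for arbitrarily weak depolarization of the memory, and for classical Markov chains with positive transition probabilities. Condition (B) is the usual Kraus-span condition $i\sum_kK_k^\dagger\dot K_k\in\mathrm{span}\{K_k^\dagger K_l\}$ [4]. Every step of full Kraus rank satisfies both, after a weak depolarizing channel is factored out of it. The class is therefore generic.

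A *parallel* strategy prepares all probes at the start. An *adaptive* strategy may also apply arbitrary controls between steps. Both may use noiseless ancillas. We fix either class, and let $F_N$ be the optimal QFI within it.

### B. Block quantities and the asymptotic limit

Take a block of $m$ steps, and let $K$ be a minimal purification of its Choi operator. Lifts $X$ of the derivative of this operator are defined as above. Any two differ by $ihK$, with $h$ Hermitian on $E$.

A purified strategy acts as a linear map $T$ on the accessible legs [12, 13]. Its final state is $TK$, with lift $TX$. We call $X$ *admissible* if $\langle TK|TX\rangle=0$ for all strategies in the class, and define

$$\mathcal F=4\min_{X\ \mathrm{admissible}}\ \max_T\|TX\|^2. \tag{2}$$

This is an SDP [3, 8]. Enlarging the environment does not change it, since a lift can be projected back onto the minimal one.

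We use two boundary conditions.

- In an *open* block the experimenter supplies the incoming memory and receives the outgoing one. We write $u_m=\mathcal F/m$. For adaptive strategies this is the bound of [8].
- In a *closed* block the memory enters the first $\mathcal N_\varphi$ in a fixed state $\pi$ and is discarded after the last. We write $f_m=\mathcal F/m$.

To define $\pi$, call a step *idle* if its probe is prepared in a fixed state and its output is discarded. Let $\mathcal Q$ be the memory channel consisting of an idle $\mathcal N$ followed by $\mathcal M$, at the operating point. Then $\pi$ is its fixed point, and (A) gives $\pi\ge q\mathbb 1$.

**Main result.** *Under (A) and (B), for either class of strategies, the limit $f=\lim_NF_N/N$ exists and does not depend on the initial memory state. For every $m\ge1$,*

$$|f-f_m|\le\frac{8F_0}{\sqrt{q^3m}},\qquad 0\le u_m-f\le\frac{18F_0}{q\,m^{1/3}}. \tag{3}$$

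One observation will be used repeatedly. Inside a longer protocol, a block and the controls acting within it form an isometry $\hat K$. Replacing $K$ by an optimal admissible lift gives an operator $\hat X$. Every input vector defines a block strategy, so

$$\hat K^\dagger\hat X=0,\qquad 4\|\hat X\|^2\le\mathcal F. \tag{4}$$

Hence a vector whose last modification is such an insertion is orthogonal to every vector that is unmodified from the start of that block onwards.

For example, let $\delta_n$ be the final state with $V$ replaced by $\dot V$ at step $n$. The $\delta_n$ are mutually orthogonal, $4\|\delta_n\|^2\le F_0$, and $\dot\Psi=\sum_n\delta_n$. This argument, applied to single steps and to consecutive open blocks, gives

$$f_m,u_m\le F_0,\qquad F_N\le Nu_N,\qquad\limsup_NF_N/N\le u_m. \tag{5}$$

## III. Regeneration approach

We will prove the two inequalities

$$u_N\le f_m+F_0\Big(\frac7{q\sqrt m}+\frac{3m}N\Big), \tag{6}$$

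$$\liminf_N\frac{F_N}N\ge f_m-\frac{8F_0}{\sqrt{q^3m}}. \tag{7}$$

Together with (5), they give the existence of $f$ and the first part of (3). Choosing $m=\lceil N^{2/3}/q\rceil$ gives the second.

Both inequalities are trivial if $q\sqrt m<7$. Otherwise set

$$W=\Big\lceil\frac{\ln m}{2q}\Big\rceil\le\frac{\sqrt m}{2q},\qquad\epsilon=(1-q)^W\le\frac1{\sqrt m},\qquad\ell=m+W\le\frac{3m}2. \tag{8}$$

### A. Upper bound

Let $\mathcal R$ be the channel that replaces the memory by $\pi$. By (A),

$$\mathcal M=q\mathcal R+(1-q)\mathcal M'$$

for some channel $\mathcal M'$. This is the splitting construction familiar from Markov chains [14].

Dilate $\mathcal M$ by an isometry $U$ that records the branch in an environmental flag. Let $P_j$ project onto a reset at step $j$, so that $U^\dagger P_jU=q\mathbb 1$. In the final state $\Psi$ the flags are thus independent Bernoulli variables, whatever the strategy.

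**Modifications that preserve a lift.** Fix a strategy for the open block of $N$ steps, and an optimal lift $X$ for the closed block of $m$ steps. On the branch $P_j=1$, the steps $j,\dots,j+m-1$ start from a fresh copy of $\pi$. Let $\chi_j$ be $P_j\Psi$ with these steps replaced by $X$. Here the environment of $X$ is embedded in that of the $m$ steps, together with the purifier of $\pi$ and the outgoing memory. Put

$$\kappa_j=\chi_j-P_j\sum_{n=j}^{j+m-1}\delta_n .$$

The tensor inserted in $\kappa_j$ is a difference of two lifts of the closed block. It therefore contributes nothing to $\dot\rho$ once the outgoing memory is traced out, and this happens on the branch $P_{j+m}=1$. Consequently

$$Y=\dot\Psi+\sum_jw_j\frac{P_{j+m}}q\kappa_j \tag{9}$$

is a lift for any real functions $w_j$ of the flags $1,\dots,j$. We split it as

$$Y=Y_1+Y_2,\qquad Y_1=\dot\Psi+\sum_jw_j\kappa_j,\qquad Y_2=\sum_j\Big(\frac{P_{j+m}}q-1\Big)w_j\kappa_j .$$

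**Choice of weights.** For each shift $s\in\{0,\dots,\ell-1\}$, consider the cells $[k,k+\ell-1]$ with $k\equiv s \pmod \ell$ and $1\le k\le N-\ell$. In each cell, start a block at the first reset in $[k,k+W]$, if there is one. These blocks are disjoint. Let $\Pi_j^s$ be the indicator that one of them starts at $j$, and set

$$w_j=\frac1\ell\sum_s\Pi_j^s .$$

**The main term.** The vector $Y_1$ is the average over $s$ of

$$Y^s=\sum_j\Pi_j^s\chi_j+\sum_nI_n^s\delta_n .$$

Here $I_n^s$ indicates that step $n$ lies in no chosen block, and depends only on flags up to $n$.

The terms of $Y^s$ are mutually orthogonal. For overlapping intervals their flag projectors are orthogonal, and for disjoint intervals (4) applies.

There are at most $N/m$ chosen blocks. The expected number of uncovered steps is at most $2\ell+N(W/m+\epsilon)$. By convexity,

$$\frac{4\|Y_1\|^2}N\le f_m+F_0\Big(\frac Wm+\epsilon+\frac{2\ell}N\Big). \tag{10}$$

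**The fluctuation term.** The terms of $Y_2$ are also mutually orthogonal, because the later of any two contains the factor $U^\dagger(P/q-1)U=0$ in their overlap.

For an integer $k\ge0$, the event $\ell w_j>k$ requires a reset at $j$ and none in the preceding $k$ steps. Thus

$$\ell^2\,\mathbb E\,w_j^2\le q\sum_{k\ge0}(2k+1)(1-q)^k\le\frac2q .$$

The operator inserted in $\kappa_j$ has norm at most $\sqrt{mF_0}$, and $U^\dagger(P/q-1)^2U\le\mathbb 1/q$. Therefore

$$\frac{4\|Y_2\|^2}N\le\frac{8mF_0}{q^2\ell^2}\le\frac{8F_0}{q^2m}. \tag{11}$$

The average over shifts is what makes this term small.

The same orthogonality relations give $\langle\Psi|Y\rangle=0$. Moreover, $Y$ is the strategy applied to a tensor that does not depend on the strategy. That tensor is thus an admissible lift of the open block.

It follows that $\sqrt{u_N}\le y+z$, where $y^2$ and $z^2$ are the right-hand sides of (10) and (11). Since $u_N\le F_0$, this implies $u_N\le y^2+2z\sqrt{F_0}$. Inserting (8) proves (6).

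### B. A protocol attaining the bound

**One closed block.** The operators $T^\dagger T$ form a compact convex set [12]. The quantity $\|TX\|^2$ is linear in $T^\dagger T$ and convex in $X$. By the minimax theorem, some strategy $T_1$ satisfies $4\min_X\|T_1X\|^2=mf_m$, with the minimum over admissible lifts.

Add finitely many strategies so that the $T_i^\dagger T_i$ span all the operators $T^\dagger T$. Include the maximally entangled input, for which $T$ is injective. Run these strategies controlled on a *label* register:

$$T=\sum_i\sqrt{p_i}\,|i\rangle\otimes T_i,\qquad p_i>0 .$$

Let $\psi=TK$, and let $\chi=TX$ have the least norm among admissible lifts. Then $a=\|\chi\|^2$ tends to $mf_m/4$ as $p_1\to1$. We may assume $a>0$.

The allowed variations of $\chi$ are $ih\psi$, subject to $\langle\psi|(|i\rangle\langle i|\otimes h)|\psi\rangle=0$ for all $i$. Lagrange multipliers give a real diagonal operator $D$ on the label such that

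$$\mathrm{Re}\langle\chi+iD\psi\,|\,ih\psi\rangle=0\quad\text{for all Hermitian }h .$$

View $\psi$ and $\chi+iD\psi$ as matrices $A$ and $B$, with columns indexed by $E$. The condition says that $A^\dagger B$ is Hermitian. Since $K$ is minimal and $T$ is injective, $A$ has a left inverse $A^+$. The Hermitian operator

$$L=BA^++(BA^+)^\dagger-(A^+)^\dagger A^\dagger BA^+$$

then satisfies $LA=B$. With $Z=L-iD$ we have $Z\psi=\chi$. Admissibility gives $\langle\chi|D\psi\rangle=0$, so

$$\langle Z^\dagger Z\rangle=a,\qquad\partial_\varphi\langle L\rangle=2\,\mathrm{Re}\langle\chi|L\psi\rangle=2a. \tag{12}$$

**A common meter.** Run this strategy on $n$ blocks of the actual chain, each preceded by $W$ idle steps, as in coding for forgetful channels [15]. Write $L_{\rm tot}$, $D_{\rm tot}$ and $Z_{\rm tot}$ for the sums over blocks.

To make the fluctuations of $Z$, rather than those of $L$, determine the precision, we couple the labels to a meter. This is a form of quantum nondemolition squeezing [16], and it takes the place of the logical spin squeezing in [4].

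The meter has coordinate $t$ and a smooth, real, normalized wave function $g$ supported in $[-\tau,\tau]$. Conditioned on $t$, prepare each label in the normalized state proportional to $e^{tD}\sum_i\sqrt{p_i}|i\rangle$. Call the resulting final state $\Psi_t$. Then $\partial_t\Psi_t=(D_{\rm tot}-\langle D_{\rm tot}\rangle_t)\Psi_t$. We measure

$$O=L_{\rm tot}-\langle L_{\rm tot}\rangle_t-i\partial_t ,$$

where the subtracted function of $t$ is evaluated at the operating point. This gives

$$O\,g\Psi_t=g\,(Z_{\rm tot}-\langle Z_{\rm tot}\rangle_t)\Psi_t-ig'\Psi_t .$$

The two terms are orthogonal. With $\mathrm{Var}\,Z=\langle Z^\dagger Z\rangle-|\langle Z\rangle|^2$, we obtain

$$\langle O^2\rangle=\int\big(g^2\,\mathrm{Var}_tZ_{\rm tot}+g'^2\big)dt,\qquad\partial_\varphi\langle O\rangle=\int g^2\,\partial_\varphi\langle L_{\rm tot}\rangle_t\,dt. \tag{13}$$

The term $\int g'^2$ does not depend on $n$. The single-block quantities in (12) are continuous in $t$. We will send $n\to\infty$ and then $\tau\to0$, so we may use their values at $t=0$ in the following estimates.

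**Residual correlations.** Since $\mathcal Q\pi=\pi$, every idle stretch acts on the memory as $(1-\epsilon)\mathcal R+\epsilon\mathcal X$ for some channel $\mathcal X$. Every memory state satisfies $\omega\le\pi/q$. Hence $\langle Z^\dagger Z\rangle\le a/q$, whatever state enters a block.

Each block therefore has variance at most $a(1+\epsilon/q)$. For two blocks $k$ apart, the memory channel connecting them is a replacement channel with weight $1-\epsilon^k$. By Cauchy–Schwarz, their covariance has modulus at most $\epsilon^ka/q$. Summing,

$$\mathrm{Var}\,Z_{\rm tot}\le na\,(1+5\epsilon/q). \tag{14}$$

For the signal, note that $D_b$, the copy of $D$ in block $b$, can be moved to the initial state. Thus $\langle\delta_j|D_b\Psi\rangle=0$ by (B), and step $j$ contributes $2\,\mathrm{Re}\langle\delta_j|Z_b\Psi\rangle$ to $\partial_\varphi\langle L_b\rangle$. There are three cases.

- Steps after block $b$ contribute zero.
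- The steps of block $b$ together contribute at least $2a(1-\epsilon)-\epsilon\sqrt{mF_0a/q}$.
- A step separated from the block by $k\ge1$ applications of $\mathcal M$ contributes only if none of them resets, because a reset annihilates a traceless operator. Its contribution has modulus at most $(1-q)^k\sqrt{F_0a/q}$.

Altogether,

$$\partial_\varphi\langle L_b\rangle\ge2a(1-\epsilon)-\sqrt{F_0a/q}\,\big(\epsilon\sqrt m+1/q\big). \tag{15}$$

Insert (13)–(15) into (1) with $n=\lfloor N/\ell\rfloor$. Taking $N\to\infty$, then $\tau\to0$, then $p_1\to1$, gives

$$\liminf_N\sqrt{\frac{F_N}N}\ge\frac{(1-\epsilon)\sqrt{f_m}-\sqrt{F_0}\,\big(\epsilon q^{-1/2}+q^{-3/2}m^{-1/2}\big)}{\sqrt{(1+5\epsilon/q)(1+W/m)}}\ge\sqrt{f_m}-4\sqrt{\frac{F_0}{q^3m}} .$$

The last step uses (8), $f_m\le F_0$ and $(1+x)^{-1/2}\ge1-x/2$. This implies (7) and completes the proof of the main result.

### C. Optimality of matrix product states

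Take an optimal parallel input for a single closed block, with one ancilla per probe, and denote its QFI by $F_m$. Let $L$ be half its symmetric logarithmic derivative, and set $D=0$. Then (12) holds with $a=F_m/4$, and no meter is needed.

By (14) and (15), repeating this input and measuring $L_{\rm tot}$ achieves a QFI per step of at least

$$F_m/m-8F_0/\sqrt{q^3m}.$$

By the main result this tends to $f$.

The input is a product over blocks and the observable is a sum over blocks. They are therefore an MPS and an MPO with bond dimensions independent of $N$. With ancillas included in the sites, the global optimum of the variational problem of [5] thus converges to $f$ as the bond dimensions grow.

### D. Role of the assumptions

**Condition (A) cannot simply be dropped.** Let step $n$ draw a sign $s_n$ with probabilities $(1\pm\varphi)/2$, output $s_{n-1}s_n$, and store $s_n$ in a noiseless memory. Let $s_0$ be uniform. The output distribution is even in $\varphi$, so $F_N=0$ at $\varphi=0$. Revealing one memory bit reveals all the signs, so $u_m=1$ for every $m$.

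**Condition (B) excludes only Heisenberg scaling.** Assume (A), and let the memory enter the first $\mathcal N_\varphi$ in the state $\pi$. We show that either the adaptive QFI is of order $N^2$, or a model obeying (A) and (B) has the same outputs and first derivatives. The argument adapts the error-correction constructions of [4, 11].

Factor weak depolarizing channels out of both sides of $\mathcal M$ and absorb them into $\mathcal N$, redefining $\pi$ accordingly. The Kraus operators of $\mathcal N$ then span $\mathcal B(R)\otimes\mathcal K$ for some space $\mathcal K$ of probe operators. Put

$$\mathcal S=\mathrm{span}\,\mathcal K^\dagger\mathcal K,\qquad H=i\sum_kK_k^\dagger\dot K_k,\qquad H_\omega=\mathrm{Tr}_R(\omega H).$$

Let $\Omega$ be the span of the memory states reachable from $\pi$ by preparing inputs and postselecting outputs.

*Suppose $H_\omega\in\mathcal S$ for all $\omega\in\Omega$.* Choose a Hermiticity-preserving projection $\mathcal P=\sum_l\pm A_l(\cdot)A_l^\dagger$ onto $\Omega$. Replacing $\dot{\mathcal N}$ by $\dot{\mathcal N}\circ\mathcal P$ changes no output derivative. The operators $K_kA_l$ lie in the span of the $K_k$, so the new derivative has a lift, with $H$ replaced by $\mathcal P^*(H)\in\mathcal B(R)\otimes\mathcal S$. This is (B).

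*Otherwise, some reachable state has $H_\omega\notin\mathcal S$.* There are then probe states $\rho_0,\rho_1$ whose difference is orthogonal to $\mathcal S$ but not to $H_\omega$. For $x=0,1$, repeat the following cycle. Idle for $W$ steps, attempt to prepare $\omega$, and on success insert a purification of $\rho_x$ (on failure, idle).

The two insertions induce the same map from the memory to the memory and environment. The final states therefore satisfy $\Psi_1=U'\Psi_0$ for an accessible unitary $U'$. Run the two strategies in equal superposition and measure $i|1\rangle\langle0|\otimes U'+\mathrm{h.c.}$ By (1),

$$\sqrt F\ge\big|\langle\Psi_1|\dot\Psi_1\rangle-\langle\Psi_0|\dot\Psi_0\rangle\big| .$$

Up to a common phase, each cycle contributes $p\,\mathrm{Tr}[(\rho_1-\rho_0)H_\omega]+O((1-q)^W)$, where $p>0$ is the success probability starting from $\pi$. A large fixed $W$ gives $F_N=\Theta(N^2)$.

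## IV. Applications

### A. Spatially correlated dephasing

We turn to the magnetometry model of [5], with parallel strategies. Each spin-$1/2$ acquires the phase $\varphi$ plus a centred Gaussian phase. The covariance matrix $C$ has entries $c_k$ at distance $k-1$, for $k\le r$. We assume that its spectral density is strictly positive. Throughout this subsection $f$ is the QFI per spin and $\gamma=e^{c_1}-1$.

Ancillas do not help in this model. The channel is diagonal in the $\sigma_z$ basis, so they can be attached afterwards by an isometry.

For $r=2$, weak spin squeezing with a linear readout gives

$$f_{\rm sq}=\frac1{\gamma+2\sinh c_2}.$$

Ref. [5] concluded from numerical agreement that this is optimal. We will show that $f>f_{\rm sq}$ whenever $0<|c_2|<c_1/2$. We will also show that, for fixed $c_1$ and any fixed range,

$$\boxed{\ \frac1f=e^{c_1}-1+2\sum_{k=2}^r\big(c_k-c_k^2\big)+O(c^3)\ },\qquad c=\max_{k\ge2}|c_k|. \tag{16}$$

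**Verification of the assumptions.** Group the spins into cells of $r-1$. For small $\lambda>0$, the Fejér–Riesz theorem represents $C-3\lambda\mathbb 1$ as the covariance of a moving average in which each variable touches at most two adjacent cells. The phases in cell $j$ can therefore be written as $\zeta_j+\xi_j'+\xi_j$. Here the $\zeta_j$ have covariance $\lambda\mathbb 1$, the pairs $(\xi_j,\xi'_{j+1})$ are nondegenerate Gaussians, and all of these are independent.

Only Fourier moments with frequencies $0,\pm1$ affect the spins. Truncate the Fourier series of the wrapped density of a pair at an order high enough to keep it positive. Sampling it on a sufficiently fine grid then gives a finite, strictly positive distribution with the same relevant moments.

Let $\mathcal M$ draw $\xi'_{j+1}$ given $\xi_j$. This satisfies (A). The independent dephasing $\zeta_j$ ensures (B). A closed block is simply an open chain of $n$ spins, so $f=\lim_n\mathcal F/n$.

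**The block program.** A minimal dilation is $|s\rangle\mapsto e^{-i\varphi M_s}|s\rangle|e_s\rangle$, where $s\in\{\pm1\}^n$ and $M_s=\frac12\sum_is_i$. For a set $S$ of sites, let $x_i$ be its indicator, let $s^S$ be $s$ flipped on $S$, and put $(z_S)_i=s_ix_i$. Then

$$\langle e_{s^S}|e_s\rangle=e^{-z_S^TCz_S/2}.$$

Every lift has the form $|s\rangle\mapsto-\frac i2|s\rangle|\phi_s\rangle$ with $\phi_s=2(M_s+h)e_s$. It is admissible when $\phi_s\perp e_s$, and its cost in (2) is $\max_s\|\phi_s\|^2$.

For nonempty $S$, the vectors $e_{s^S}/\langle e_{s^S}|e_s\rangle-e_s$ form a basis of $e_s^\perp$. Their Gram matrix and their overlaps with $\phi_s$ are

$$G_s(S,S')=e^{z_S^TCz_{S'}}-1,\qquad y_s(S)=y_s^0(S)+k_s(S),\qquad y_s^0(S)=\sum_is_ix_i .$$

Since $G_s$ is real, imaginary parts only increase the cost. The freedom in $h$ then amounts to choosing any real function with $k_s(S)=k_{s^S}(S)$. Writing $\|y\|_G^2=y^TG^{-1}y$,

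$$\mathcal F=\min_k\max_s\|y_s\|_{G_s}^2 .$$

For any vectors $v_s$, completing the square gives

$$\|y\|_G^2=\Phi+2v\cdot k+\|y-Gv\|_G^2,\qquad\Phi=2v\cdot y^0-v^TGv. \tag{17}$$

Suppose $\mu$ is a probability distribution for which $\mu(s)v_s(S)$ changes sign under $s\to s^S$. Then $\mathbb E_\mu\,v\cdot k=0$, and hence

$$\mathcal F\ge\mathbb E_\mu\Phi. \tag{18}$$

**Strict improvement.** Let $r=2$. Take $\mu$ uniform, $v(\{i\})=f_{\rm sq}s_i$, $v(\{i,i+1\})=b(s_i+s_{i+1})$, and $v=0$ on all other sets. At $b=0$, $\mathbb E\Phi/n\to f_{\rm sq}$.

The term linear in $b$ receives contributions only from $s_i=s_{i+1}$. Per site it equals

$$2b\big\{2-2f_{\rm sq}(e^{c_1+c_2}-1+\sinh c_2)\big\}=-2bf_{\rm sq}(e^{c_2}-1)(2e^{c_1}-1-e^{-c_2}).$$

Its coefficient is nonzero for $0<|c_2|<c_1/2$. The quadratic term is $O(b^2)$ per site, because $G$ vanishes between distant sets. A small $b$ of the right sign proves $f>f_{\rm sq}$.

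The ratio $f/f_{\rm sq}$ is unbounded. GHZ states of $n$ spins, separated by one unused spin, experience independent noise and give

$$f\ge\frac{n^2}{n+1}\,e^{2c_2-n(c_1+2c_2)}.$$

For $n\approx(c_1+2c_2)^{-1}$ this diverges as $c_2\downarrow-c_1/2$, while $f_{\rm sq}$ stays finite. The mechanism is the known protection offered by anticorrelated noise [17], but it needs no adaptive control.

These lower bounds also hold on the ring used in [5], which becomes an open chain when one spin is left unused.

**Second order.** Write $C=c_1\mathbb 1+\Delta$, put $\bar\Delta_i=\sum_j\Delta_{ij}$, and expand $G=G^0+G^1+\dots$ in $\Delta$. Since $G^0=\prod_i(1+\gamma x_ix_i')-1$, a polynomial without constant term has norm

$$\Big\|\sum_Aw_A\prod_{i\in A}x_i\Big\|_{G^0}^2=\sum_Aw_A^2\,\gamma^{-|A|}. \tag{19}$$

Choose $J=-\Delta/\gamma$ and $\mu(s)\propto\exp\sum_{i<j}J_{ij}s_is_j$. Let the nonzero components of $v$ be

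$$v(\{i\})=\frac{s_i}\gamma\sqrt{\frac{\mu(s^{\{i\}})}{\mu(s)}},\qquad v(\{i,j\})=\frac{J_{ij}(s_i+s_j)}\gamma\sqrt{\frac{\mu(s^{\{i,j\}})}{\mu(s)}} .$$

They satisfy the sign condition for (18) exactly.

Expand $v=v^0+v^1+\dots$. The nonzero leading terms are

$$v^0(\{i\})=\frac{s_i}\gamma,\qquad v^1(\{i\})=-\frac1\gamma\sum_jJ_{ij}s_j,\qquad v^1(\{i,j\})=\frac{J_{ij}(s_i+s_j)}\gamma .$$

Substitution gives $G^0v^0=y^0$ and

$$G^1v^0=\frac1\gamma\sum_i\bar\Delta_is_ix_i+\sum_{i<j}\Delta_{ij}(s_i+s_j)x_ix_j=-G^0v^1. \tag{20}$$

The function $\Phi$ is a sum of $O(n)$ local analytic terms. By (20),

$$\Phi(v)=\Phi(v^0)+\|G^1v^0\|_{G^0}^2+O(nc^3)$$

uniformly in $s$, where

$$\Phi(v^0)=\frac n\gamma-\frac1{\gamma^2}\sum_{i\ne j}s_is_j\big(e^{\Delta_{ij}s_is_j}-1\big).$$

Using (19), and writing $\bar\Delta=2\sum_{k\ge2}c_k$, we find

$$\Phi=nf^{(2)}+\frac1{\gamma^2}\sum_{i<j}\Delta_{ij}^2s_is_j+O(nc^3+1), \tag{21}$$

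$$f^{(2)}=\frac1\gamma-\frac{\bar\Delta}{\gamma^2}+\frac{\bar\Delta^2}{\gamma^3}+\frac2{\gamma^2}\sum_{k\ge2}c_k^2 .$$

For the lower bound, conditioning on all spins but one gives $|\mathbb E_\mu s_is_j|\le\tanh\sum_l|J_{il}|=O(c)$. Hence (18) yields $f\ge f^{(2)}-O(c^3)$.

For the upper bound choose

$$k_s(S)=-\frac1{2\gamma}\sum_{i<j}\Delta_{ij}^2\,x_i(1-x_j)s_j .$$

This is invariant under $s\to s^S$, since it involves only unflipped spins. The term $2v\cdot k$ in (17) cancels the spin-dependent sum in (21), up to $O(nc^3)$.

It remains to bound the residual $y-Gv$. By (20), it is a polynomial with $O(n)$ monomials of bounded degree and coefficients $O(c^2)$. For small $c$ we have $C\ge\frac{c_1}2\mathbb 1$. The Schur product theorem then shows that $G$ dominates the matrix $G^0$ evaluated at $c_1/2$. By (19), $\|y-Gv\|_G^2=O(nc^4)$.

Thus $f\le f^{(2)}+O(c^3)$, and inverting $f^{(2)}$ proves (16).

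### B. Temporally correlated noise

In the dephasing model of [6, 8], each probe is rotated about the signal axis by $\pm\theta$, with $0<\theta<\pi$. The signs form a symmetric Markov chain that is neither perfectly correlated nor perfectly anticorrelated.

Factor its transition matrix into three stochastic matrices with positive entries. Use the middle one as $\mathcal M$ and absorb the other two into $\mathcal N$. Then (A) holds. Both rotations occur for every pair of incoming and outgoing memory values, so (B) holds too. By (3), the gap between the block bounds and the optimal adaptive protocols closes as $m\to\infty$.

For uncorrelated noise, parallel and adaptive strategies have the same $f$ [4]. This does not extend to models with memory, even under (A) and (B).

To see this, let each step measure the probe bit and the memory bit. If they agree, it outputs a coin with probabilities $(1\pm\varphi)/2$, and otherwise a blank. It then stores a fresh fair bit and announces it. Let $\mathcal M$ measure the stored bit and flip it with probability $q<1/2$.

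At $\varphi=0$ each coin carries unit Fisher information. Parallel strategies obtain a coin with probability $1/2$, so $f=1/2$. Adaptive strategies can copy the announced bit, so $f=1-q$.

## V. Conclusions

For a generic class of correlated noise models, we have identified the asymptotic QFI per particle as a limit of finite SDPs with an explicit error bound. This extends the attainability theorem of [4] to channels with memory, proves that the hierarchy of [8] converges to the true optimum, and justifies the ansatz of [5] when ancillas are allowed. For correlated dephasing it shows that the spin-squeezing formula is not the optimum, and gives the leading correction.

The SDPs grow exponentially with $m$, and we do not claim that the exponents in (3) are optimal. Our results also do not guarantee that a local tensor-network search finds its global optimum. Higher-dimensional lattices, memories that violate (A), and the optimal coefficient in the Heisenberg regime remain open.
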